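\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\e{\mathbb E}
\def\p{\mathbb P}
\def\Q{\mathbb Q}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\dd{{\rm d}}
\def\one{{\bf 1}}
\def\uV{\underline V}

\title{Discounted tree sums and their largest term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each particle $u$ of a branching random walk $V$ carries a mark $\eta_u>0$, which may depend on its offspring. Open Problem 31 of Aldous and Bandyopadhyay asks when the sums of $e^{-V(u)}\eta_u$ along the rays are uniformly bounded. For every branching random walk that can step to the left, we prove that these sums are bounded if and only if their terms are. When the mean number of children is finite, we obtain a necessary and sufficient integral test, outside one borderline case. We also identify exactly when boundedness is equivalent to the critical moment condition on the marks. An example shows that, in full generality, no criterion in terms of the two marginal laws exists.
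\end{abstract}

\maketitle

\section{Introduction}

Let $\eta$ be a positive random variable and $\aleph$ a point process on $\R$ with at most countably many atoms. Any dependence between them is allowed. An ancestor $\varnothing$ is placed at $V(\varnothing)=0$. Every particle $u$ receives an independent copy $(\eta_u,\aleph_u)$ of $(\eta,\aleph)$, and its children are displaced from $V(u)$ by the atoms of $\aleph_u$. We write $\T$ for the genealogical tree, $|u|$ for the generation of $u$, and $u_k$ for its ancestor in generation $k$. The set $\partial\T$ of rays consists of the maximal lines of descent from $\varnothing$, finite or infinite. Put
$$
\mu:=\e[\aleph],\qquad \varphi(t):=\log\int_\R e^{-tx}\mu(\dd x)\quad(t\ge0),\qquad \bar F(x):=\p(\eta>x).
$$
Throughout, $1<\mu(\R)\le\infty$. Let $\cS$ be the survival event and $\p^*:=\p(\cdot\mid\cS)$. Under $\p_x$, the ancestor starts from $x$.

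We compare the largest discounted tree sum with the largest single term:
$$
X:=\sup_{\xi\in\partial\T}\sum_{n\ge0}e^{-V(\xi_n)}\eta_{\xi_n},\qquad Y:=\sup_{u\in\T}e^{-V(u)}\eta_u\le X .
$$
Open Problem 31 of Aldous and Bandyopadhyay \cite{AB} asks when $X$ is finite. The case $\eta\equiv1$, where we write $M$ for $X$, is a question of Curien related to self-similar Markov trees (see \cite{AHS,CHQ}). Finiteness of $X$ is an inherited property, so either $X<\infty$ a.s., or $X=\infty$ $\p^*$-a.s. Two assumptions will appear.

\medskip
{\bf (H)} $\varphi(t)\le0$ for some $t>0$. We then call $t^*>0$ the smallest such $t$.

\smallskip
{\bf (H')} (H) holds and $\varphi(t_0)<\infty$ for some $t_0\in[0,t^*)$.
\medskip

A\"id\'ekon, Hu and Shi \cite{AHS} suppose that $e^{-t^*x}\mu(\dd x)$ is a probability measure which has a nonzero mean (their case (H1)) or is centred with finite variance (their case (H2)). They prove that $M<\infty$, and they decide whether $X<\infty$ when $\eta$ has a tail exponent different from $t^*$. For constant displacements, Zhang \cite{Z} reached the critical exponent, extending work of Athreya \cite{At}.

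The strongest results we know of are those of Skiredj and Berrada \cite{SB}, who assume $\varphi(t^*)=0$ and finitely many children. They show that $\e[\eta^{t^*}]<\infty$ implies $X<\infty$ if $\eta$ is independent of $\aleph$, or if $\sum_{|u|=1}(1+V(u)_+)e^{-t^*V(u)}$ has a moment of order $p>1$. They prove the converse under a ladder condition with a second moment condition, and also under positive drift with an $L\log L$ condition. They show that the converse can fail, and leave the case of negative drift open.

Our first result involves no moment condition on the marks.

\begin{theorem}\label{t:main}
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\mu((-\infty,0))>0$;
\item {\bf (H')};
\item {\bf (H)}, and $\eta$ is independent of $\aleph$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(a)]
\item $X<\infty$ a.s.;
\item $Y<\infty$ a.s.;
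\item a.s., $\sum_{u\in\T}\bar F(c\,e^{V(u)})<\infty$ for some $c>0$.
\end{enumerate}
In case (i), each of them implies {\bf (H)}.
\end{theorem}

Case (i) covers (H2) and all walks with negative drift. Under (H'), condition (c) becomes a deterministic test. Let $\Phi(x)$ be the smallest median of $\#\{u\in\T:e^{V(u)}\le x\}$ under $\p^*$. It depends only on the law of $\aleph$.

\begin{theorem}\label{t:test}
Under {\bf (H')}, $X<\infty$ a.s.\ if and only if $\e[\Phi(\eta)]<\infty$. Moreover, whenever $\mu(\R)<\infty$ and $\mu(\{0\})\ne1$,
$$
X<\infty\ \text{ a.s.}\quad\Longleftrightarrow\quad\text{{\bf (H)} holds and }\ \e[\Phi(\eta)]<\infty .
$$
\end{theorem}

We turn to the moment condition. Under (H), let $S$ be the random walk with step law $e^{-t^*x}\mu(\dd x)$, killed at each step with probability $1-e^{\varphi(t^*)}$. Let $\cH$ be its first strict ascending ladder height, with $\cH=\infty$ if there is none. Let $R(x)$ be the mean number of its strict descending ladder heights in $[-x,0]$, the origin included. If $\e[\cH]<\infty$, then $R$ is harmonic for $S$ killed below $0$ (see \cite{BD}). In that case, under $\p_x$ with $x\ge0$,
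$$
D_n:=\sum_{|u|=n}R(V(u))e^{-t^*V(u)}\one_{\{V(u_k)\ge0,\ \forall k\le n\}}
$$
is a nonnegative martingale. The relevant Kesten--Stigum condition is the following.

\medskip
{\bf (KS)} $\e[\cH]<\infty$, and $\p_x(D_\infty>0)>0$ for some $x\ge0$.

\begin{theorem}\label{t:moment}
Assume {\bf (H)}.
\begin{enumerate}[(i)]
\item If $\e[\eta^{t^*}]<\infty$, then $X<\infty$ a.s.
\item If {\bf (KS)} holds and $X<\infty$ a.s., then $\e[\eta^{t^*}]<\infty$.
\item If {\bf (KS)} fails, there is a mark $\eta$, independent of $\aleph$, with $\e[\eta^{t^*}]=\infty$ and $X<\infty$ a.s.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $\varphi(t^*)=0$. Put $W:=\sum_{|u|=1}e^{-t^*V(u)}$ and $\widetilde W:=\sum_{|u|=1}V(u)_+e^{-t^*V(u)}$.
\begin{enumerate}
\item If $\e[S_1]<0$ or $\e[S_1]=\infty$, then $\e[\cH]=\infty$ and (KS) fails.
\item If $0<\e[S_1]<\infty$, then $\e[\cH]<\infty$ and $R$ is bounded. So (KS) says that the additive martingale has a nonzero limit. By \cite{B77,Ly}, this means $\e[W\log_+W]<\infty$.
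\item If $S_1$ is centred with finite variance, then $\e[\cH]<\infty$ and $R$ is asymptotically linear. So (KS) says that the derivative martingale has a nonzero limit. By \cite{A,C}, this means $\e[W\log_+^2W+\widetilde W\log_+\widetilde W]<\infty$.
\end{enumerate}
Part (i) of Theorem \ref{t:moment} removes the side conditions of \cite{SB}. Parts (ii) and (iii) together were obtained there for constant displacements.
\end{remark}

For $\eta\equiv1$, the assumptions (H1) and (H2) of \cite[Theorem 1.1]{AHS} can be dropped.

\begin{theorem}\label{t:M}
Under {\bf (H)}, $\Xi_b:=\sup_{\xi\in\partial\T}\sum_{n\ge0}(1+|V(\xi_n)|)^{-b}<\infty$ a.s.\ for all $b>3$. If $\mu((-\infty,0))>0$, then $M<\infty$ a.s.\ if and only if {\bf (H)} holds.
\end{theorem}

The exponent $3$ cannot be lowered in general \cite{AHS}. Finiteness of $M$ when $\varphi(t^*)=0$ also follows from \cite{SB}, and the necessity of (H) is close to results of Biggins \cite{B98}.

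The next example shows that (H) alone does not suffice in Theorems \ref{t:main} and \ref{t:test}.

\begin{proposition}\label{p:example}
There is a pair $(\eta,\aleph)$, with $\aleph$ carried by $(0,\infty)$ and $\varphi(1)=0$, such that $Y<\infty$ a.s.\ and $X=\infty$ $\p^*$-a.s. If $\eta$ is replaced by a copy independent of $\aleph$, then $X<\infty$ a.s.
\end{proposition}

As in \cite{AHS}, we bound sums through local times along rays. Here we use the local times of
$$
L(u):=V(u)-\log\eta_u,\qquad\text{namely}\qquad J_l:=\sup_{\xi\in\partial\T}\#\{n:L(\xi_n)\le l\}.
$$
Let $\beta$ be a $[-\infty,\infty)$-valued variable, defined jointly with $(\eta,\aleph)$. A \emph{solution with threshold $\beta$} is a non-increasing function $h:\R\to[0,1]$ with $h(+\infty)=0$ and
\begin{equation}\label{eq:sol}
1-h(x)=\e\Big[\one_{\{\beta\le x\}}\prod_{|u|=1}\big(1-h(x+V(u))\big)\Big],\qquad x\in\R .
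\end{equation}
It is \emph{homogeneous} if $\beta\equiv-\infty$. When $Y<\infty$ a.s., the function
$$
g(x):=\p(Y>e^x)=\p_x(\exists u:L(u)<0)
$$
is a solution with threshold $\log\eta$.

\begin{theorem}\label{t:local}
Suppose that some solution $h$ and some constant $C$ satisfy $g(x)\le Ch(x)$ and $h(x-1)\le Ch(x)$ for all $x\in\R$. Then $J_l=O(l^5)$ a.s., and $X<\infty$ a.s.
\end{theorem}

This gives the main implication of Theorem \ref{t:main} (i) at once. Choose $\varepsilon>0$ with $p:=\p(\exists|u|=1:V(u)\le-\varepsilon)>0$. Then $g(x)\ge p\,g(x-\varepsilon)$, so when $Y<\infty$ a.s.\ we may take $h=g$.

\medskip
Our results fall short of a criterion for all pairs $(\eta,\aleph)$. The remaining cases have $\aleph$ carried by $[0,\infty)$.

\smallskip
{\bf Open question 1.} For such $\aleph$, when is $X$ finite if $\mu(\{0\})=1$, or if $\varphi\equiv\infty$?

\smallskip
{\bf Open question 2.} For such $\aleph$, which condition on the joint law decides finiteness if (H) holds but (H') does not?
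\medskip

Section \ref{s:mto} presents two many-to-one formulas. Theorem \ref{t:local} is proved in Section \ref{s:local}, whose Proposition \ref{p:key} is the key estimate. Sections \ref{s:main} to \ref{s:example} contain the other proofs, and Appendix \ref{s:app} gives bounds on Green functions. The letters $c$ and $C$ stand for positive constants that can change between occurrences.

\section{Many-to-one formulas}\label{s:mto}

Write $\uV:=\inf_uV(u)$ and $Z(y):=\#\{u:V(u)\le y\}$. Let $\F_n$ be generated by the variables attached to the particles of generations smaller than $n$.

Fix an enumeration of the finite words on $\mathbb N$ in which parents precede their children. The position of $u$ is determined by earlier particles, while $\eta_u$ is independent of them. By L\'evy's conditional Borel--Cantelli lemma, for each $l$, a.s.,
\begin{equation}\label{eq:levy}
\#\{u:L(u)<l\}<\infty\quad\Longleftrightarrow\quad\sum_u\bar F(e^{V(u)-l})<\infty .
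\end{equation}
Hence (b) and (c) in Theorem \ref{t:main} are always equivalent. Considering the first particle below $\log\delta$, we also get $g(x)\ge\bar F(\delta)\,\p_x(\uV<\log\delta)$. So $Y<\infty$ a.s.\ implies $\uV>-\infty$ a.s.

\subsection{The usual formula}
Assume (H). For measurable $f\ge0$ (see \cite[Theorem 1.1]{Shi}),
\begin{equation}\label{eq:mto}
\e_x\sum_{|u|=n}f(V(u_0),\dots,V(u_n))=\e_x\big[e^{t^*(S_n-x)}f(S_0,\dots,S_n)\big],
\end{equation}
where killed paths contribute $0$. Stopping at the first negative position gives $\p_x(\uV<0)\le e^{-t^*x}$.

Let $G(x,\cdot)$ be the Green measure of $S$ killed below $0$. Let $\underline Z(y)$ count the particles in $[0,y]$ whose ancestors all lie in $[0,\infty)$. By Lemma \ref{l:green},
\begin{equation}\label{eq:count}
\e_x[\underline Z(y)]=\int_{[0,y]}e^{t^*(z-x)}G(x,\dd z)\le CR(x)e^{t^*(y-x)},\qquad x\ge0 .
\end{equation}
In particular, a.s., $Z(y)<\infty$ for all $y$, and $\inf_{|u|=n}V(u)\to\infty$.

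\subsection{A pruned formula}
Here (H) is not assumed. Let $h$ be a solution with threshold $\beta$, and attach copies $(\beta_u,\eta_u,\aleph_u)$ to the particles. The multiplicative martingale (compare \cite{B98,BK97})
$$
\M_n:=\prod_{|u|<n}\one_{\{\beta_u\le V(u)\}}\prod_{|u|=n}\big(1-h(V(u))\big)
$$
converges to a limit $\M\in[0,1]$, and $\e_x[\M]=1-h(x)$.

A \emph{step} $\omega$ is a value of $(\beta,\eta,\aleph)$ together with a chosen child $i$. Its displacement is $d=d(\omega)$. Steps carry the $\sigma$-finite measure $\Lambda$ given by $\int f\,\dd\Lambda=\e\sum_{|i|=1}f(\beta,\eta,\aleph,i)$. Define
$$
m_h(x,\omega):=\one_{\{\beta\le x\}}\prod_{|j|=1,\,j\ne i}\big(1-h(x+V(j))\big),\qquad
K_hf(x):=\int m_h(x,\omega)f(x+d)\,\Lambda(\dd\omega).
$$
The weight $m_h$ is non-decreasing in $x$. By \eqref{eq:sol}, it increases to $1$ as $x\to\infty$, for $\Lambda$-a.e.\ $\omega$. Since $\sum_ia_i\prod_{j\ne i}(1-a_j)\le1-\prod_j(1-a_j)$ for $a_j\in[0,1]$,
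\begin{equation}\label{eq:super}
K_hh\le\Psi h\le h,\qquad\text{where}\quad\Psi h(x):=1-\e\prod_{|u|=1}\big(1-h(x+V(u))\big).
\end{equation}

Let $f(u)\ge0$ be a function of the $n$ steps leading to $u$. Let $A_u$ be an event concerning the subtree rooted at $u$, of probability $\pi(y)$ when $V(u)=y$. Then
\begin{equation}\label{eq:pruned}
\e_x\Big[\M\sum_{|u|=n}f(u)\one_{A_u}\Big]\le\int f(\omega_0,\dots,\omega_{n-1})\,\pi(x_n)\prod_{k<n}m_h(x_k,\omega_k)\,\Lambda(\dd\omega_k),
\end{equation}
where $x_0=x$ and $x_{k+1}=x_k+d(\omega_k)$. Indeed, $\M$ is at most the product of the indicators $\one_{\{\beta_{u_k}\le V(u_k)\}}$, $k<n$, and of the limits $\M^{(v)}$ in the subtrees of the siblings $v$ of $u_1,\dots,u_n$. Given the steps, these subtrees and that of $u$ are independent, and $\M^{(v)}$ has mean $1-h(V(v))$.

\begin{lemma}\label{l:decay}
Assume {\bf (H)}, and let $0<r<t^*$ and $\delta<\p(\cS)$. There is $C$ such that every solution with $h(0)\le\delta$ satisfies $h(x+y)\le Ce^{-ry}h(x)$ for all $x,y\ge0$.
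\end{lemma}

\begin{proof}
We have $\varphi(r)>0$ and $\int_{(-\infty,0]}e^{-rz}\mu^{*n}(\dd z)\le e^{n\varphi(t^*)}\le1$. Hence $\int_{(0,\infty)}e^{-rz}\mu^{*n}(\dd z)>1$ for some $n$. Keep the particles of generation $n$ that lie in $[1/N,N]$ and are among the first $N$ in our enumeration. Let $\rho_N$ be the intensity of their positions. Fix $N$ large and $\varepsilon>0$ small, so that $(1-\varepsilon)^N\int e^{-rz}\rho_N(\dd z)\ge1$.

If $h(x)\le\varepsilon$, then
$$
h(x)\ge\Psi^nh(x)\ge(1-\varepsilon)^N\int h(x+z)\rho_N(\dd z)\ge\int e^{rz}h(x+z)\,\nu(\dd z),
$$
where $\nu$ is the probability measure proportional to $e^{-rz}\rho_N(\dd z)$. Iterate this inequality until the walk with step law $\nu$ exceeds $y-N$. This gives $h(x)\ge e^{r(y-N)}h(x+y)$.

It remains to find $x_0$, independent of $h$, with $h(x_0)\le\varepsilon$. If $h(x_0)>\varepsilon$, then for every $k$,
$$
h(0)\ge1-\e\big[(1-\varepsilon)^{\#\{|u|=k:\,V(u)\le x_0\}}\big].
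$$
The right-hand side exceeds $\delta$ if $k$, and then $x_0$, are large.
\end{proof}

\section{Proof of Theorem \ref{t:local}}\label{s:local}

\subsection{An estimate for monotone kernels}
Let $I=[a,\infty)$. Let $m(x,\omega)\in[0,1]$ be measurable and non-decreasing in $x\in I$. Suppose that it vanishes unless $x\ge\log\eta$ and $x+d\in I$. Let $\rho$ be a finite measure on $[\alpha,\infty)$, with $\alpha>0$. Define kernels on $I$ by
\begin{gather*}
Kf(x):=\int m(x,\omega)f(x+d)\,\Lambda(\dd\omega),\qquad Tf(x):=\int f(x+y)\,\rho(\dd y),\\
B_lf(x):=\int\one_{\{x-\log\eta\le l\}}\,m(x,\omega)f(x+d)\,\Lambda(\dd\omega).
\end{gather*}

\begin{proposition}\label{p:key}
Suppose that $T\le K$, and that $h:I\to(0,\infty)$ satisfies $Kh\le h$ and $Th\ge ch$. Then there is $C$ such that
$$
\sum_{n\ge0}K^nB_lh\le C(1+l)^4h\qquad\text{for all }l\ge0 .
$$
\end{proposition}

The idea is to exchange a $T$-step with the step that follows it, which lowers the starting point of the latter. This is useful because, under the occupation measure of the $h$-transformed chain, the previous step and the next step are about equally likely to be $T$-steps.

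\begin{proof}
For $y\ge\alpha$, monotonicity of $m$ gives
$$
m(x+y,\omega)\one_{\{x+y-\log\eta\le l+\alpha\}}\le m(x,\omega)\one_{\{x-\log\eta\le l\}}+\big[m(x+y,\omega)-m(x,\omega)\big],
$$
and the bracket is nonnegative. Therefore
\begin{equation}\label{eq:swap}
KT\le TK,\qquad TB_{l+\alpha}h\le B_lTh+(TKh-KTh).
\end{equation}

Multiply $m$ and $\rho$ by $z\in[\frac12,1)$. Our bounds will not depend on $z$, so we can let $z\uparrow1$ at the end. Fix $x_0\in I$ and normalise $h(x_0)=1$. Put $U:=\sum_n\delta_{x_0}K^n$, so that $U=\delta_{x_0}+UK$. The measure $\Pi:=hU$ is finite, because now $Kh\le zh$.

With $x':=x+d$, define
$$
\Gamma(\dd x,\dd\omega):=U(\dd x)\,m(x,\omega)\,h(x')\,\Lambda(\dd\omega).
$$
The images of $\Gamma$ under $x$ and under $x'$ are both at most $\Pi$. Since $UT\le UK\le U$, we may set
$$
f:=\frac{Th}{h}\in[c/2,1],\qquad\hat f:=\frac{\dd(UT)}{\dd U}\in[0,1].
$$
Finally let $\Delta:=Th-KTh$. Then
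\begin{equation}\label{eq:Delta}
0\le TKh-KTh\le\Delta,\qquad U[\Delta]=Th(x_0)\le1 .
\end{equation}

\emph{Step 1: $f$ and $\hat f$ vary little along the chain.} By \eqref{eq:swap} and \eqref{eq:Delta},
\begin{align*}
\Gamma[f(x)f(x')]&=U[f\cdot KTh]=\Pi[f^2]-U[f\Delta]\ge\Pi[f^2]-1,\\
\Gamma[\hat f(x)\hat f(x')]&=UTK[h\hat f]\ge UKT[h\hat f]=UT[h\hat f]-T(h\hat f)(x_0)\ge\Pi[\hat f^2]-1 .
\end{align*}
Expanding the squares, we get
\begin{equation}\label{eq:energy}
\Gamma[(f(x)-f(x'))^2]\le2,\qquad\Gamma[(\hat f(x)-\hat f(x'))^2]\le2 .
\end{equation}

\emph{Step 2: $f$ and $\hat f$ are close.} Let $\theta:=f-\hat f$ and $\Gamma_T(\dd x,\dd x'):=U(\dd x)T(x,\dd x')h(x')$. The marginals of $\Gamma_T$ are $f\Pi$ and $\hat f\Pi$. Since $T\le K$, \eqref{eq:energy} gives $\Gamma_T[(\theta(x)-\theta(x'))^2]\le8$. We now integrate by parts, as in the classical inequality $\int p|(\log p)'|^4\le9\int p|(\log p)''|^2$:
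\begin{align*}
\Pi[\theta^4]=\Gamma_T[\theta(x)^3-\theta(x')^3]
&\le\tfrac32\,\Gamma_T\big[|\theta(x)-\theta(x')|\,(\theta(x)^2+\theta(x')^2)\big]\\
&\le3\sqrt8\;\Pi[\theta^4]^{1/2}.
\end{align*}
Thus $\Pi[\theta^4]\le72$. Together with \eqref{eq:energy}, this yields
\begin{equation}\label{eq:L4}
\|f(x')-\hat f(x)\|_{L^4(\Gamma)}\le2^{1/4}+72^{1/4}<5 .
\end{equation}

\emph{Step 3: a recursion in $l$.} Let
$$
n(l):=\Gamma(x-\log\eta\le l)=UB_lh,\qquad\tilde n(l):=\Gamma[f(x');\,x-\log\eta\le l]=UB_lTh .
$$
Both are finite and vanish for $l<0$, and $n\le(2/c)\tilde n$. By \eqref{eq:swap} and \eqref{eq:Delta},
$$
\Gamma[\hat f(x);\,x-\log\eta\le l+\alpha]=UTB_{l+\alpha}h\le\tilde n(l)+1 .
$$
H\"older's inequality and \eqref{eq:L4} then give $\tilde n(l+\alpha)\le\tilde n(l)+1+5\,n(l+\alpha)^{3/4}$. Summing, and using that $n$ is non-decreasing,
$$
n(l)\le\frac2c\Big(\frac l\alpha+2\Big)\big(1+5\,n(l)^{3/4}\big).
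$$
Hence $n(l)\le C(1+l)^4$, with $C$ depending only on $c$ and $\alpha$.
\end{proof}

\subsection{End of the proof}
The assumptions imply that $Y<\infty$ a.s., and so $\uV>-\infty$ a.s. They also imply $h>0$, since $g(-\infty)=1$. By \eqref{eq:super}, $\int m_h(x,\omega)\one_{\{d\le0\}}\Lambda(\dd\omega)\le1$. Letting $x\to\infty$ gives $\mu((-\infty,0])\le1$, so $\mu([\alpha,\alpha'])>0$ for some $0<\alpha<\alpha'$. Put
$$
m(x,\omega):=m_h(x,\omega)\one_{\{x\ge\log\eta,\ x+d\ge a\}},\qquad x\ge a .
$$
Let $\rho$ be the image under $d$ of $m(a,\omega)\one_{\{\alpha\le d\le\alpha'\}}\Lambda(\dd\omega)$, with $a$ so large that $\rho\ne0$. Then $T\le K$ and $Kh\le h$; in particular $\rho$ is finite. Also $Th\ge ch$, because $h(x-1)\le Ch(x)$. So Proposition \ref{p:key} applies. Write $b_l:=C(1+l)^4$ for its constant.

We conclude by Khas'minskii's moment argument. Let $x\ge a$ and $E:=\{Y\le1,\ \uV\ge a\}$. Let $\Theta_j$ be the number of tuples $(u^1,\dots,u^j,v)$ with the following properties:
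\begin{itemize}
\item each $u^i$, $i<j$, is a strict ancestor of $u^{i+1}$, and $v$ is a child of $u^j$;
\item $L(u^i)\le l$ for all $i$;
\item the subtree rooted at $v$ contains a particle with $L\le l$.
\end{itemize}
Given $V(v)=y$, the last event has probability at most $g(y-l-1)\le C^{l+2}h(y)$. By \eqref{eq:pruned},
$$
\e_x[\M\one_E\Theta_j]\le C^{l+2}\Big(\sum_nK^nB_l\Big)^jh(x)\le C^{l+2}\,b_l^{\,j}.
$$
If $J_l>k\ge j$, then $\Theta_j\ge\binom kj\ge(k/j)^j$. Take $j=\lceil Al\rceil$ and $k=j\lceil e\,b_l\rceil$, with $A$ large. Then $\e_x[\M\one_E;\,J_l>k]\le C^{l+2}e^{-Al}$, which is summable over $l\in\mathbb N$. Hence $J_l=O(l^5)$ a.s.\ on $E\cap\{\M>0\}$.

The probability that $J_l=O(l^5)$ does not depend on $x$, and $\e_x[\M\one_E]\to1$ as $x\to\infty$. So this probability is $1$. Finally, $X\le YJ_0+\sum_{l\ge0}e^{-l}J_{l+1}<\infty$. \qed

\begin{corollary}\label{c:ls}
If $\sum_{u\in\T}(e^{-V(u)}\eta_u)^s<\infty$ a.s.\ for some $s>0$, then $X<\infty$ a.s.
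\end{corollary}

\begin{proof}
Let $\beta:=\log\eta+\mathcal E$, with $\mathcal E$ an independent exponential variable of rate $s$. Put $h(x):=\p_x(\exists u:\beta_u>V(u))$. Then
$$
g(x)\le h(x)\le\e\Big[1\wedge e^{-sx}\sum_ue^{-sL(u)}\Big]\longrightarrow0\qquad(x\to\infty),
$$
so $h$ is a solution. Apply the lack of memory of $\mathcal E_u$ at the first $u$ with $\beta_u>V(u)-1$. This gives $h(x)\ge e^{-s}h(x-1)$, and Theorem \ref{t:local} applies.
\end{proof}

\section{Proofs of Theorem \ref{t:M} and of Theorem \ref{t:main} (i) and (iii)}\label{s:main}

Since $Y\le X$, and in view of \eqref{eq:levy}, the only implication left in Theorem \ref{t:main} is (b)$\Rightarrow$(a).

\subsection{Proof of Theorem \ref{t:main} (i)}
The implication was derived from Theorem \ref{t:local} in the introduction. We show that (b) implies (H). Recall that $0<g(x-1)\le Cg(x)$. Along some sequence $y\to\infty$, the ratio $-\log g(y)/y$ therefore tends to a limit $t\in[0,\infty)$.

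Let $\mu_N$ be the image under $d$ of $m_g(N,\omega)\one_{\{|d|\le N\}}\Lambda(\dd\omega)$, so that $\mu_N\uparrow\mu$. By \eqref{eq:super}, $g(x)\ge\int g(x+z)\mu_N(\dd z)$ for $x\ge N$. Divide by $g(x)$, average over $x\in[N,y]$, and use Jensen's inequality:
$$
1\ge\int\exp\Big(\frac1{y-N}\int_N^y\log\frac{g(x+z)}{g(x)}\,\dd x\Big)\mu_N(\dd z).
$$
The inner integral is $z\log g(y)+O(1)$. By Fatou's lemma, $\int e^{-tz}\mu_N(\dd z)\le1$. Letting $N\to\infty$ gives $\varphi(t)\le0$, and $t>0$ because $\varphi(0)>0$. \qed

\subsection{Proof of Theorem \ref{t:M}}
We follow \cite[Section 3]{AHS}, with Lemma \ref{l:green} in place of their ruin estimate. From any starting point, the walk $S$ killed below $0$ makes on average at most $C(n+1)$ visits to $[n,n+1)$. With $k_n:=\lceil2C(n+1)\rceil$, the Markov property shows that it makes $jk_n$ visits or more with probability at most $2^{-j}$.

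By \eqref{eq:mto}, for $x\ge0$, the $\p_x$-probability that $\uV\ge0$ and some ray makes $jk_n$ visits is at most $e^{t^*(n+1)}2^{-j}$. Take for $j$ a large multiple of $n$, apply the Borel--Cantelli lemma, and let $x\to\infty$. We find that a.s., uniformly over rays, the number of visits to $[n,n+1)$ is $O(n^2)$. Since $Z(y)<\infty$ for all $y$, we get $\Xi_b<\infty$ for $b>3$, and in particular $M<\infty$. The converse is Theorem \ref{t:main} (i) with $\eta\equiv1$. \qed

\subsection{Proof of Theorem \ref{t:main} (iii)}
By case (i), we may assume $V\ge0$. As in \cite{SB}, we use that two large terms rarely lie on the same ray. Assume (b). Lemma \ref{l:decay}, applied to a translate of $g$, gives $g(x)\le Ce^{-3t^*x/4}$.

Call $u$ \emph{heavy} if $L(u)<V(u)/4$. Call it \emph{exceptional} if it is heavy and has a strict descendant $v$ with $L(v)<V(u)/4$. Given $V(u)=y$, these two requirements are independent, and each has probability at most $g(3y/4)$. So $u$ is exceptional with probability at most $Ce^{-9t^*y/8}$. By \eqref{eq:count}, the number $N$ of exceptional particles is a.s.\ finite.

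Fix a ray. A particle $u$ that is not heavy contributes at most $e^{-V(u)/4}$. A heavy particle whose closest heavy strict ancestor $u$ is not exceptional also contributes at most $e^{-V(u)/4}$. At most $N+1$ particles remain. Hence
$$
X\le2\sup_{\xi\in\partial\T}\sum_ne^{-V(\xi_n)/4}+(N+1)Y,
$$
which is finite by Theorem \ref{t:M}. \qed

\section{Proofs of Theorem \ref{t:main} (ii) and of Theorem \ref{t:test}}\label{s:test}

Assume (H'), and fix $t_0<r<t^*<s$. By convexity, $\varphi(r)<\infty$.

\subsection{A solution that dominates the others}
Homogeneous solutions are classical (see \cite{B98,Liu}). We include a construction that suits our assumptions.

\begin{lemma}\label{l:hom}
There is a homogeneous solution $h$ such that $h(0)=\frac78\p(\cS)$ and $h(x+y)\ge e^{-sy}h(x)$ for all $x\in\R$, $y\ge0$.
\end{lemma}

\begin{proof}
Put
$$
h_n(x):=1-\e\exp\Big(-\lambda_n\sum_ue^{-s(x+V(u)-n)_+}\Big).
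$$
The sum is a.s.\ finite by \eqref{eq:count}, so we can choose $\lambda_n$ with $h_n(0)=\frac78\p(\cS)$. On $\cS$ the sum tends to infinity with $n$, hence $\lambda_n\to0$. The function $h_n$ is a solution, for an independent threshold with $\p(\beta\le x)=\exp(-\lambda_ne^{-s(x-n)_+})$.

Concavity of $\lambda\mapsto1-e^{-\lambda}$ gives $h_n(x+y)\ge e^{-sy}h_n(x)$. Lemma \ref{l:decay} gives $h_n(x)\le Ce^{-rx}$, uniformly in $n$. By Helly's theorem, a subsequence converges pointwise. We can pass to the limit in \eqref{eq:sol}, because $\sum_{|u|=1}e^{-rV(u)}<\infty$ a.s.
\end{proof}

In the rest of this section, $h$ is this solution and $\M$ is its martingale limit.

\begin{lemma}\label{l:compare}
There is $C$ such that every solution $k$, with any threshold, that satisfies $k(0)\le\frac34\p(\cS)$ also satisfies $k\le Ch$.
\end{lemma}

\begin{proof}
For $z\ge0$, let $\cL_z$ be the set of particles above $z$ whose strict ancestors are all in $(-\infty,z]$. Iterating \eqref{eq:sol}, and using $Z(z)<\infty$, we get
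\begin{equation}\label{eq:line}
1-k(0)\le\e\prod_{u\in\cL_z}\big(1-k(V(u))\big),\qquad1-h(0)=\e\prod_{u\in\cL_z}\big(1-h(V(u))\big).
\end{equation}
Let $\Sigma_{z,A}:=\sum_{u\in\cL_z}h(V(u))\one_{\{V(u)>z+A\}}$. We claim that
\begin{equation}\label{eq:over}
\lim_{A\to\infty}\ \sup_{z\ge0}\ \e[1\wedge\Sigma_{z,A}]=0 .
\end{equation}

Let $0\le x\le z$, and let $U^z$ be the Green measure from $x$ of the kernel $K_h$ restricted to $[0,z]$. By \eqref{eq:pruned} and Lemma \ref{l:decay},
\begin{align*}
\e_x[\M\one_{\{\uV\ge0\}}\Sigma_{z,A}]&\le\int U^z(\dd y)\int_{(z+A-y,\infty)}h(y+w)\,\mu(\dd w)\\
&\le Ce^{\varphi(t_0)}\int U^z(\dd y)\,h(y)\,e^{-(r-t_0)(z+A-y)}.
\end{align*}
Let $I_j:=[z-j-1,z-j]$, and decompose $U^z$ at the first visit to $I_j$. Since $K_hh\le h$, the first-visit measure gives $h$ an integral at most $1$. From a point of $I_j$, the subsequent visits to $I_j$ have mass at most $C(1+j)$. This follows from $m_h\le1$, from \eqref{eq:mto}, and from Lemma \ref{l:green} applied to $z-S$. On $I_j$, the function $h$ varies by a factor at most $e^s$.

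Hence $\int_{I_j}h\,\dd U^z\le C(1+j)$. Summing over $j$, the last display is at most $Ce^{-(r-t_0)A}$. As $h\le e^{sx}h(x+\cdot)$, we obtain, for all $x,z\ge0$,
$$
\e[1\wedge\Sigma_{z,A}]\le1-\e_x[\M\one_{\{\uV\ge0\}}]+Ce^{sx}e^{-(r-t_0)A}.
$$
Letting $A\to\infty$ and then $x\to\infty$ proves \eqref{eq:over}.

Fix $A$ for which the supremum in \eqref{eq:over} is less than $\frac18\p(\cS)$. Suppose that $k(z+A)\ge h(z)$ for some $z\ge0$. Then $k\ge h$ on $(z,z+A]$, and \eqref{eq:line} gives
$$
k(0)\ge h(0)-\e[1\wedge\Sigma_{z,A}]>\tfrac34\p(\cS),
$$
a contradiction. So $k(z+A)\le h(z)\le e^{sA}h(z+A)$ for all $z\ge0$. On $(-\infty,A]$, we use $h\ge h(A)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} (ii)}
If $Y<\infty$ a.s., Lemma \ref{l:compare} applies to a translate of $g$. Hence $g\le Ch$, and Theorem \ref{t:local} gives $X<\infty$ a.s. \qed

\subsection{Proof of Theorem \ref{t:test}. Necessity}
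Assume $Y<\infty$ a.s., so that $g(\cdot-1)\le Ch$. On $\{\M>0\}$, the sums $\sum_{|u|=n}h(V(u))\le-\log\M_n$ are bounded in $n$. Since $\p_x(\M>0)\to1$ and $h\le e^{sx}h(x+\cdot)$, they are bounded $\p$-a.s.

Consequently, each generation contains finitely many particles with $L<1$. Moreover, since $\inf_{|u|=n}V(u)\to\infty$,
$$
\liminf_{n\to\infty}\p\big(\#\{u:L(u)<1\}<\infty\mid\F_n\big)\ge\liminf_{n\to\infty}\prod_{|u|=n}\big(1-g(V(u)-1)\big)>0\quad\text{a.s.}
$$
By L\'evy's zero-one law, $\#\{u:L(u)<1\}<\infty$ a.s. Then \eqref{eq:levy} shows that $\int Z(y)\,\p(\log\eta\in\dd y)<\infty$ a.s.

We finish as in Jeulin's lemma. Choose an event $E$ with $\p^*(E)\ge\frac34$, on which this integral is at most a constant $B$. Since $\p^*(Z(y)\ge\Phi(e^y))\ge\frac12$, we have $\e^*[Z(y);E]\ge\frac14\Phi(e^y)$. Hence $\e[\Phi(\eta)]\le4B$.

\subsection{Proof of Theorem \ref{t:test}. Sufficiency}
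Fix $y\in\R$ and put $p:=\varepsilon/(1+\Phi(e^y))$. Let $\beta$ be independent of $(\eta,\aleph)$, equal to $y$ with probability $p$ and to $-\infty$ otherwise. Then $k(x):=\p_x(\exists u:\beta_u>V(u))$ is a solution, and
$$
k(0)\le\e[1\wedge pZ(y)]\le\tfrac12\p(\cS)+\varepsilon+\e[1\wedge\varepsilon\#\T;\,\cS^c]\le\tfrac34\p(\cS)
$$
for a small $\varepsilon$ that does not depend on $y$. So $k\le Ch$.

By Lemma \ref{l:decay}, there is $\kappa>0$ with $h(x-\kappa)\ge Ch(x)$ for $x\ge\kappa$. For $0\le x\le\kappa$, we have $k(x)\le h(0)\le h(x-\kappa)$. Thus $k\le\tilde h:=h(\cdot-\kappa)$ on $[0,\infty)$, and $\kappa$ does not depend on $y$.

The function $\tilde h$ is a homogeneous solution. Let $\widetilde\M$ be its martingale limit. Let $\widetilde K$ be $K_{\tilde h}$ restricted to the steps in which all children land in $[0,\infty)$. On $[0,\infty)$ we have $\widetilde Kk\le\Psi k\le k\le\frac34$, so \eqref{eq:sol} yields
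$$
k=\Psi k+p\,\one_{[0,y)}(1-\Psi k)\ge\widetilde Kk+\tfrac p4\one_{[0,y)}.
$$
Iterating and using \eqref{eq:pruned}, we get, for $x\ge0$,
$$
\e_x\big[\widetilde\M\one_{\{\uV\ge0\}}\#\{u:V(u)<y\}\big]\le\sum_n\widetilde K^n(x,[0,y))\le\frac4\varepsilon\big(1+\Phi(e^y)\big).
$$
Integrate in $y$ against the law of $\log\eta$. If $\e[\Phi(\eta)]<\infty$, then $\sum_u\bar F(e^{V(u)})<\infty$ $\p_x$-a.s.\ on $\{\widetilde\M>0,\ \uV\ge0\}$. The probability of this event tends to $1$ as $x\to\infty$. This is condition (c) of Theorem \ref{t:main}, so $X<\infty$ a.s.

\medskip
Finally, suppose $\mu(\R)<\infty$ and $\mu(\{0\})\ne1$. Then (H) implies (H'), with $t_0=0$, so it remains to treat the case where (H) fails. If $\mu((-\infty,0))>0$, use Theorem \ref{t:main} (i). Otherwise $\varphi(t)\to\log\mu(\{0\})$ as $t\to\infty$, which forces $\mu(\{0\})>1$. Choose $\delta>0$ with $\e[\aleph(\{0\});\,\eta>\delta]>1$. With positive probability, some infinite ray stays at $0$ and has all its marks above $\delta$. Then $X=\infty$. \qed

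\section{Proof of Theorem \ref{t:moment}}\label{s:moment}

Write $t=t^*$.

\subsection{Proof of Part (i)}
The mark $\eta_u$ is independent of the ancestral path of $u$. So \eqref{eq:count} gives
$$
\e_x\big[\one_{\{\uV\ge0\}}\#\{u:L(u)\le l\}\big]\le CR(x)e^{t(l-x)}\,\e[\eta^t].
$$
Letting $x\to\infty$, we see that $\sum_ue^{-sL(u)}<\infty$ a.s.\ for $s>t$. Corollary \ref{c:ls} applies. \qed

\subsection{Proof of Part (ii)}
Let $v(x):=\e_x[D_\infty]/(R(x)e^{-tx})\le1$. The limit $D_\infty$ is the sum of the limits in the subtrees rooted in generation $n$. This holds even with infinitely many subtrees: outside a large finite set, they contribute a nonnegative martingale of small conditional mean. Hence $\e_x[D_\infty\mid\F_n]\le(\sup v)D_n$. Letting $n\to\infty$ and using (KS), we get $\sup v=1$.

We use the spinal decomposition associated with $D_n$ (see \cite{BK04,Shi}). It gives a law $\Q_x$ of a marked tree with a distinguished ray $\xi$, with three properties.
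\begin{itemize}
\item On $\F_n$, the density of $\Q_x$ with respect to $\p_x$ is $D_n/D_0$. So an event of full $\p_x$-probability has $\Q_x$-probability at least $v(x)$.
\item $(V(\xi_n))$ is the $R$-transform of $S$ killed below $0$. Its Green measure is $G(x,\dd z)R(z)/R(x)$.
\item If $f(u)\ge0$ depends only on $V(u)$ and on the particles outside the subtree rooted at $u$, then
\begin{equation}\label{eq:spine}
\e_x\sum_{|u|=n}f(u)\ge D_0\,\Q_x\Big[f(\xi_n)\frac{e^{tV(\xi_n)}}{R(V(\xi_n))}\Big].
\end{equation}
\end{itemize}

Let $A$ be as in Lemma \ref{l:green}, and let $\ell_y$ be the number of visits of the spine to $[y,y+A]$. That lemma gives constants $c_1,c_2$, independent of $x$, such that
$$
\Q_x[\ell_y]\ge c_1R(y)\quad(y\ge x),\qquad\Q_x[\ell_y]\le c_2R(y)\quad(x,y\ge0).
$$
By the Markov property, $\Q_x[\ell_y^2]\le2c_2^2R(y)^2$. Since $Y<\infty$ a.s.\ and $\sup v=1$, we can choose $x$ and $k$ with $\Q_x(Y>e^k)\le c_1^2/(8c_2^2)$. The Cauchy--Schwarz inequality then gives
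$$
\Q_x[\ell_y;\,Y\le e^k]\ge\tfrac12c_1R(y),\qquad y\ge x .
$$

For each $u$, consider the event that $L(u)<-k$ and that $L\ge-k$ outside the subtree rooted at $u$. These events are disjoint. Integrating out $\eta_u$ and using \eqref{eq:spine},
$$
1\ge D_0\,\Q_x\Big[\one_{\{Y\le e^k\}}\sum_n\frac{e^{tV(\xi_n)}}{R(V(\xi_n))}\bar F(e^{V(\xi_n)+k})\Big]\ge c\sum_{y\in x+(A+1)\mathbb N}e^{ty}\,\bar F(e^{y+A+k}).
$$
Hence $\e[\eta^t]<\infty$. \qed

\subsection{Proof of Part (iii)}
We first show that $e^{-ty}Z(y)\to0$ in probability. It suffices to prove this for $\underline Z$ under each $\p_x$, $x\ge0$. If $\e[\cH]=\infty$, it follows from the equality in \eqref{eq:count} and Lemma \ref{l:green}.

Otherwise $D_\infty=0$ a.s. The generations smaller than $n$ contribute $o(1)$ to $e^{-ty}\underline Z(y)$, by dominated convergence in $\sum_{|u|<n}e^{-tV(u)}<\infty$. By \eqref{eq:count}, the later generations contribute at most $CD_n$ in conditional mean given $\F_n$. Letting $n\to\infty$ proves the claim.

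We now take a sparse mark, as \cite{SB} do for constant displacements. Choose $0<y_n\uparrow\infty$ with $\sum_ne^{-ty_n}\le1$ and $\p(e^{-ty_n}Z(y_n)>2^{-n})\le2^{-n}$. Let $\eta$ be independent of $\aleph$, equal to $e^{y_n}$ with probability $e^{-ty_n}$ and to $1$ otherwise. Then $\e[\eta^t]=\infty$, while
$$
\sum_u\bar F(e^{V(u)})\le Z(0)+\sum_ne^{-ty_n}Z(y_n)<\infty\quad\text{a.s.}
$$
Theorem \ref{t:main} (iii) gives $X<\infty$ a.s. \qed

\section{Proof of Proposition \ref{p:example}}\label{s:example}

Set $p_0:=\frac12$ and $s_{-1}:=0$. For $n\ge0$, we choose $x_n>0$ recursively and put
$$
s_n:=s_{n-1}+x_n,\qquad N_n:=2^{-n-1}e^{x_n}/p_n,\qquad p_{n+1}:=2/N_n .
$$
Let $\mu_n:=\sum_{j<n}p_jN_j\delta_{x_j}$ and $z_n(y):=\sum_{k\ge0}\mu_n^{*k}([0,y])$. The measure $\mu_n$ has finite support and $\int e^{-y}\mu_n(\dd y)<1$. So $z_n(y)\le C_ne^{r_ny}$ for some $r_n<1$. We can therefore take $x_n$ large enough that
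$$
N_n\in\mathbb N,\qquad p_{n+1}\le2^{-n-2},\qquad p_{n+1}z_n(s_n)\le2^{-n}.
$$

With probability $p_n$, a particle is of type $n$: its mark is $e^{s_{n-1}}$, and it has $N_n$ children, all displaced by $x_n$. With the remaining probability, it has mark $1$ and no child. Then $e^{\varphi(1)}=\sum_n2^{-n-1}=1$.

Start from $x\ge0$, and consider a particle with $L<0$ whose strict ancestors all have $L\ge0$. It has some type $n+1$ and lies below $s_n$. An ancestor of type $j\ge n$ would lie in $[s_{j-1},\infty)$, and its descendants would lie in $[s_n,\infty)$. So all its strict ancestors have types smaller than $n$. Hence
$$
g(x)\le\sum_{n\ge0}p_{n+1}z_n(s_n-x)\longrightarrow0\qquad(x\to\infty)
$$
by dominated convergence, and $Y<\infty$ a.s.

Now start from $0$. Let $\mathcal Z_n$ be the number of particles of generation $n$ whose ancestral line has types $0,1,\dots,n$. Each of them sits at $s_{n-1}$ and has $e^{-V(u)}\eta_u=1$. Each has a binomial number of children counted in $\mathcal Z_{n+1}$, with mean $2$ and variance at most $2$. So $2^{-n}\mathcal Z_n$ is an $L^2$-bounded martingale of mean $\frac12$, and $(\mathcal Z_n)$ survives with positive probability. On that event, some infinite ray has all its terms equal to $1$. Thus $X=\infty$ $\p^*$-a.s.

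By \eqref{eq:levy}, the finiteness of $Y$ depends only on the laws of $\eta$ and of $\aleph$. The last assertion therefore follows from Theorem \ref{t:main} (iii). \qed

\appendix
\section{Estimates on Green functions}\label{s:app}

\begin{lemma}\label{l:green}
Let $S$ be a possibly killed random walk whose step law is not $\delta_0$. Define $\cH$, $R$ and $G$ as above. For $x,y\ge0$,
$$
1\le R(x)\le C(1+x),\qquad R(x+y)\le R(x)+R(y),\qquad G(x,[y,y+1])\le CR(x).
$$
If $\e[\cH]=\infty$, then $G(x,[y,y+1])\to0$ as $y\to\infty$. If $\e[\cH]<\infty$, there are $A,c>0$ such that $G(x,[y,y+A])\ge cR(x)$ for all $y\ge x\ge0$.
\end{lemma}

\begin{proof}
Let $U^-$ be the renewal measure of the absolute values of the strict descending ladder heights, so that $R(x)=U^-([0,x])$. Let $U^+$ be the renewal measure of the weak ascending ladder heights. Since the step law is not $\delta_0$, $U^+$ is a finite multiple of the renewal measure of $\cH$. Split a path at the first time it reaches its minimum, and apply the duality lemma \cite[Chapter XII]{F} to the second part:
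$$
G(x,B)=\int_{[0,x]}U^+(B-x+z)\,U^-(\dd z).
$$
Renewal functions are subadditive, and renewal measures are uniformly bounded on unit intervals. This gives the first three bounds.

By the renewal theorem \cite[Chapter XI]{F}, $U^+([y,y+1])\to0$ if $\e[\cH]=\infty$, and $\inf_{y\ge0}U^+([y,y+A])>0$ for large $A$ if $\e[\cH]<\infty$. This gives the last two assertions.
\end{proof}

\end{document}
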